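\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ar{\mathfrak{A}[R]}
\def\arr{\mathfrak{A}_r[R]}
\def\kck{K\rtimes K^\times}
\def\rx{R^\times}
\def\rel{\mathcal{R}}
\def\qn{\mathcal{Q}_{\mathbb{N}}}
\def\qz{\mathcal{Q}_{\mathbb{Z}}}
\def\cpg{C_{\mathrm{p}}^*(G,\mathcal{R})}

\begin{document}

\title[Cuntz--Li Algebras as Partial Crossed Products]{A Short Proof of the Partial Crossed Product Description of the Cuntz--Li Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boava and Exel proved that the Cuntz--Li algebra $\ar$ of an integral domain $R$ with finite quotients is a partial group algebra of the affine group of the field of fractions, with relations whose spectrum is the profinite completion of $R$. We derive both statements from one elementary identity in $\ar$. The argument needs no commutation lemma for range projections and no extension or dilation theorem for semigroups of isometries.
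\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

In \cite{bost-connes}, Bost and Connes studied a $C^*$-algebra containing isometries that model multiplication by the positive integers. Cuntz \cite{cuntz} brought addition into the picture and obtained the algebras $\qn$ and $\qz$. Cuntz and Li \cite{cuntz-li} then attached an algebra $\ar$ of the same kind to every integral domain $R$ with finite quotients. They proved that it is simple and purely infinite unless $R$ is a field.

Let $K$ be the field of fractions of $R$. The main theorem of Boava and Exel \cite[Theorem 3.6]{boava-exel} identifies $\ar$ with a partial group algebra of $G=\kck$ with relations. The work lies in extending the generating isometries to a partial representation $\pi$ of $G$, and it has three steps. The range projections of the isometries commute, by a lemma of Cuntz and Li. The formula for $\pi(g)$ does not depend on how $g$ is written as a fraction. Finally, moving range projections past each other gives the partial representation law. In a separate and longer argument, Boava and Exel identify the spectrum of the relations with the profinite completion $\hat R$, so that $\ar$ becomes a partial crossed product of $C(\hat R)$ by $G$.

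Our purpose is to obtain all of this from one identity. Let $v_{(n,m)}=u^ns_m$ be the isometry attached to an element of the semigroup $P=R\rtimes\rx$. For $a,c\in P$ and $g=a^{-1}c$, we multiply $v_a^*v_c$ by a sufficiently fine partition of unity $1=\sum_{b\in B}v_bv_b^*$, taken from the defining relations, and find
$$v_a^*v_c=\sum_{b\in B,\ gb\in P}v_{gb}v_b^*.$$
The right side does not mention $a$ or $c$, so $\pi(g)=v_a^*v_c$ is well defined. One more line gives the partial representation law, together with a formula for $\pi(g)\pi(g)^*$. That formula says that a point of the spectrum is determined by its residue classes. Thus the first of the three steps is not needed, the second requires no argument of its own, and the third also does the main work in computing the spectrum.

The closest later result we know is \cite[Theorem 31.16]{exel-book}, by which an isometric representation of an Ore semigroup extends to a partial representation exactly when its range projections commute. It covers the second and third steps in general, but it assumes the first and does not describe the spectrum. There are also descriptions of $\ar$ as a corner of an ordinary crossed product, obtained in \cite{cuntz-li} from simplicity and in \cite{kaliszewski-landstad-quigg} by dilation. Sundar \cite{sundar}, \cite{sundar2} reached the corresponding groupoid through tight representations of inverse semigroups.

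The theorems below are those of \cite{boava-exel}, and only the route to them is offered as new. We keep from that paper the formula for $\pi$ and the construction of the easy homomorphism $\Psi$. Inserting a partition of unity is an old device of Cuntz \cite{cuntz77}, which \cite[Lemma 1]{cuntz-li} applies to range projections. Our identity is an analogue of Nica's covariance relation \cite{nica} and, more closely, of a formula of Kumjian and Pask for higher-rank graphs \cite[Lemma 3.1]{kumjian-pask}. We check the dynamical properties on the dense subring $R$, as is done in \cite[Section 3]{kaliszewski-landstad-quigg}.

Section \ref{preliminaries} contains the definitions and two general theorems. Section \ref{pga} proves the main theorem from the definitions alone. In Section \ref{pcp} we compute the spectrum and deduce the crossed product description and simplicity. The two general theorems are used only there, for the same purposes as in \cite{boava-exel}.

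\section{Preliminaries}\label{preliminaries}

\subsection{The Algebra $\ar$ and the Affine Semigroup}

Fix an integral domain $R$ such that $R/(m)$ is finite for each $m$ in $\rx=R\setminus\{0\}$. Fields are allowed. The group $G=\kck$ has product
$$(t,w)(t',w')=(t+wt',ww')$$
and identity $e=(0,1)$, and it acts on $K$ by $(t,w)\cdot r=t+wr$. We write $P$ for the subsemigroup $R\rtimes\rx$. Clearing denominators shows that $G=P^{-1}P$, because
$$\left(\frac{n}{m'},\frac{m}{m'}\right)=(0,m')^{-1}(n,m).$$

\begin{definition}\cite[Definition 1]{cuntz-li}
The algebra $\ar$ is the universal $C^*$-algebra for unitaries $u^n$ $(n\in R)$ and isometries $s_m$ $(m\in\rx)$ such that
\begin{enumerate}[(CL1)]
\item $s_ms_{m'}=s_{mm'}$;
\item $u^nu^{n'}=u^{n+n'}$;
\item $s_mu^n=u^{mn}s_m$;
\item $\sum_{n+(m)\in R/(m)}u^ns_ms_m^*u^{-n}=1$.
\end{enumerate}
\end{definition}

Note that $u^0=s_1=1$, since both are idempotent isometries. Put $v_{(n,m)}=u^ns_m$. As $v_{(n+mr,m)}=v_{(n,m)}u^r$, the terms in (CL4) depend only on the classes $n+(m)$.

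A {\bf transversal of level} $m\in\rx$ is a set $B=T\times\{m\}\subseteq P$, where $T$ is a complete system of residues modulo $m$. The relations say that
\begin{equation}\label{relations}
v_av_c=v_{ac}\qquad\text{and}\qquad\sum_{b\in B}v_bv_b^*=1
\end{equation}
for all $a,c\in P$ and all transversals $B$. Projections with sum $1$ are mutually orthogonal, so
\begin{equation}\label{orthogonal}
v_{(n,m)}^*v_{(n',m)}=0\qquad\text{if } n'-n\notin(m).
\end{equation}

The action of $P$ on the set $R$ gives a representation of $\ar$ on $\ell^2(R)$. Its image is the {\bf reduced} algebra $\arr$.

\subsection{Partial Crossed Products}

A {\bf partial action} $\theta$ of $G$ on a compact Hausdorff space $X$ consists of open sets $X_g$ and homeomorphisms $\theta_g:X_{g^{-1}}\to X_g$ such that $\theta_e=\mathrm{id}_X$ and $\theta_{gh}$ extends $\theta_g\circ\theta_h$. The full {\bf partial crossed product} $C(X)\rtimes_\theta G$ is densely spanned by elements $f\delta_g$ with $f\in C_0(X_g)$, and $f\mapsto f\delta_e$ embeds $C(X)$ in it; see \cite{exel-laca-quigg}.

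One calls $\theta$ {\bf minimal} if all its orbits are dense, and {\bf topologically free} if no $\theta_g$ with $g\neq e$ fixes a non-empty open set pointwise. These two properties make the reduced crossed product simple \cite[Corollary 2.9]{exel-laca-quigg}. Our group is solvable, hence amenable, so its full and reduced partial crossed products agree \cite[Theorem 4.7]{exel-amenability}. We record the conclusion.

\begin{theorem}\label{generalsimple}
If $\theta$ is minimal and topologically free, then $C(X)\rtimes_\theta G$ is simple.
\end{theorem}

\subsection{Partial Group Algebras}

A map $\pi$ from $G$ to a unital $C^*$-algebra is a {\bf partial representation} when, for $g,h\in G$,
\begin{enumerate}[(PR1)]
\item $\pi(e)=1$;
\item $\pi(g^{-1})=\pi(g)^*$;
\item $\pi(g)\pi(h)\pi(h^{-1})=\pi(gh)\pi(h^{-1})$.
\end{enumerate}
For a partial representation $g\mapsto[g]$, write $e_g=[g][g^{-1}]$. Let $\rel$ be a family of relations of the form $\sum_{g\in F}e_g=1$, with $F\subseteq G$ finite. The {\bf partial group algebra} $\cpg$ is the universal $C^*$-algebra generated by a partial representation $g\mapsto[g]$ satisfying $\rel$.

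Say that a set $\xi\subseteq G$ satisfies $\rel$ if it meets each of these sets $F$ in exactly one point. The {\bf spectrum} of $\rel$ is
$$\Omega=\{\xi\subseteq G \ | \ e\in\xi \text{ and } g^{-1}\xi \text{ satisfies } \rel \text{ for all } g\in\xi\},$$
a compact subspace of $\{0,1\}^G$. Let $\Omega_g$ be the clopen set $\{\xi\in\Omega \ | \ g\in\xi\}$ and let $1_g$ be its characteristic function. The translations $\xi\mapsto g\xi$, from $\Omega_{g^{-1}}$ to $\Omega_g$, form a partial action.

\begin{theorem}\cite[Theorem 4.4]{exel-laca-quigg}\label{generalspectrum}
There is a $*$-isomorphism from $\cpg$ onto $C(\Omega)\rtimes G$ that sends $[g]$ to $1_g\delta_g$, and hence $e_g$ to $1_g\delta_e$.
\end{theorem}

\section{$\ar$ as a Partial Group Algebra}\label{pga}

From here on, $\rel$ is the union of the three families of relations introduced in \cite{boava-exel}:
\begin{align*}
\rel_1&:\quad e_{(n,1)}=1 &&\text{for } n\in R,\\
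\rel_2&:\quad e_{(0,1/m)}=1 &&\text{for } m\in\rx,\\
\rel_3&:\quad \textstyle\sum_{b\in B}e_b=1 &&\text{for every transversal } B.
\end{align*}

\begin{proposition}\label{propositionPsi}
In $\cpg$ we have $[g][c]=[gc]$ for $g\in G$ and $c\in P$. There is a $*$-homomorphism $\Psi:\ar\to\cpg$ with $\Psi(v_c)=[c]$ for all $c\in P$.
\end{proposition}

\begin{proof}
Whenever $[h]$ is an isometry, multiplying (PR3) on the right by $[h]$ gives $[g][h]=[gh]$. Now $[n,1]$ is a unitary by $\rel_1$, and $[0,m]$ is an isometry by $\rel_2$. So $[n,m]=[n,1][0,m]$ is an isometry, and the first assertion follows. In particular, $c\mapsto[c]$ is multiplicative on $P$, so the elements $[n,1]$ and $[0,m]$ satisfy (CL1)--(CL3). For them, (CL4) is $\rel_3$.
\end{proof}

The proof shows, without using $\rel_3$, that $[n+mr,m]=[n,m][r,1]$. It therefore makes no difference whether $\rel_3$ is imposed for all transversals or for one of each level.

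We come to the identity announced in the introduction. A transversal of level $m$ is {\bf adapted} to $g=(t,w)$ if $wm\in R$. Such transversals exist, since we may take for $m$ a denominator of $w$.

\begin{lemma}\label{expansion}
Let $a,c\in P$, and let $B$ be a transversal adapted to $g=a^{-1}c$. Then
$$v_a^*v_c=\sum_{b\in B,\ gb\in P}v_{gb}v_b^*.$$
\end{lemma}

\begin{proof}
By \eqref{relations}, $v_a^*v_c=\sum_{b\in B}v_a^*v_{cb}v_b^*$. If $gb\in P$, then $v_{cb}=v_av_{gb}$, so $v_a^*v_{cb}=v_{gb}$.

Suppose that $gb\notin P$. Write $a=(n,k)$ and $g=(t,w)$, and let $m$ be the level of $B$. Then $cb=(n',kwm)$ for some $n'\in R$, and $gb=a^{-1}cb=\left(\frac{n'-n}{k},wm\right)$. Since $wm\in\rx$, we must have $n'-n\notin(k)$. Hence $v_a^*v_{cb}=v_{(n,k)}^*v_{(n',k)}s_{wm}=0$ by \eqref{orthogonal}.
\end{proof}

The sum in the lemma involves only $g$ and $B$. We may therefore define $\pi:G\to\ar$ by
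$$\pi(a^{-1}c)=v_a^*v_c\qquad(a,c\in P).$$
This definition gives (PR1) and (PR2) at once, as well as
\begin{equation}\label{module}
\pi(b)=v_b\qquad\text{and}\qquad\pi(g)v_b=\pi(gb)\qquad(g\in G,\ b\in P).
\end{equation}

\begin{proposition}\label{propositionPi}
The map $\pi$ satisfies {\rm(PR3)} and $\rel$. Moreover, if $h\in G$ and $B$ is a transversal adapted to $h^{-1}$, then
\begin{equation}\label{range}
\pi(h)\pi(h^{-1})=\sum_{b\in B\cap hP}v_bv_b^*.
\end{equation}
\end{proposition}

\begin{proof}
For $g\in G$ and $b\in B\cap hP$, we have $\pi(gh)v_{h^{-1}b}=\pi(gb)=\pi(g)v_b$ by \eqref{module}. Expanding $\pi(h^{-1})$ by Lemma \ref{expansion}, we get
$$\pi(gh)\pi(h^{-1})=\sum_{b\in B\cap hP}\pi(gh)v_{h^{-1}b}v_b^*=\pi(g)\sum_{b\in B\cap hP}v_bv_b^*.$$
The case $g=e$ is \eqref{range}, and substituting it into the general case gives (PR3). For $\pi$, the relations $\rel_1$, $\rel_2$ and $\rel_3$ read $u^nu^{-n}=1$, $s_m^*s_m=1$ and (CL4), respectively.
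\end{proof}

\begin{theorem}[Boava--Exel]\label{main}
The map $\Psi:\ar\to\cpg$, with $\Psi(u^n)=[n,1]$ and $\Psi(s_m)=[0,m]$, is a $*$-isomorphism. Its inverse sends $\left[\frac{n}{m'},\frac{m}{m'}\right]$ to $s_{m'}^*u^ns_m$.
\end{theorem}

\begin{proof}
By Proposition \ref{propositionPi}, there is a $*$-homomorphism $\Phi:\cpg\to\ar$ with $\Phi([g])=\pi(g)$. For $a,c\in P$, we have $\Phi\Psi(v_c)=v_c$ and, by Proposition \ref{propositionPsi},
$$\Psi\Phi([a^{-1}c])=\Psi(v_a^*v_c)=[a^{-1}][c]=[a^{-1}c].$$
Both composites thus fix the generators. Taking $a=(0,m')$ and $c=(n,m)$ gives the stated formula.
\end{proof}

\section{$\ar$ as a Partial Crossed Product}\label{pcp}

The {\bf profinite completion} of $R$ is the compact ring
$$\hat R=\Bigl\{x\in\prod_{m\in\rx}R/(m) \ \Big| \ x_m\subseteq x_k \text{ whenever $k$ divides $m$}\Bigr\},$$
where residue classes are regarded as subsets of $R$. Let $\iota:R\to\hat R$ be the canonical map. Any two elements of $\rx$ have a common multiple in $\rx$, so the sets $\{x \ | \ x_m=n+(m)\}$ form a basis of the topology. In particular, $\iota(R)$ is dense.

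We start with the points of $\Omega$ that will correspond to $\iota(R)$. For $r\in R$, put
$$\xi_r=\{g\in G \ | \ g^{-1}\cdot r\in R\}.$$

\begin{claim}\label{points}
We have $\xi_r\in\Omega$, and $g\xi_r=\xi_{g\cdot r}$ whenever $g\cdot r\in R$.
\end{claim}

\begin{proof}
Both $g\xi_r$ and $\xi_{g\cdot r}$ consist of the $h\in G$ with $h^{-1}g\cdot r\in R$. The set $\xi_r$ contains every $(n,1)$ and every $(0,1/m)$, and it contains $(n,m)\in P$ exactly when $r\in n+(m)$. So each $\xi_r$ contains $e$ and satisfies $\rel$. For $g\in\xi_r$, the translate $g^{-1}\xi_r=\xi_{g^{-1}\cdot r}$ is a set of the same kind, so it satisfies $\rel$ too.
\end{proof}

\begin{proposition}\label{spectrum}
The formula $\sigma(\xi)_m=\{n\in R \ | \ (n,m)\in\xi\}$ defines a homeomorphism $\sigma:\Omega\to\hat R$, and $\sigma(\xi_r)=\iota(r)$.
\end{proposition}

\begin{proof}
Let $\xi\in\Omega$ and $m\in\rx$, and take a transversal $B$ of level $m$. By $\rel_3$, the set $B\cap\xi$ has exactly one element, say $(n,m)$. If $h=(t,w)$ and $m\in wR$, then $B$ is adapted to $h^{-1}$, and Theorems \ref{main} and \ref{generalspectrum} turn \eqref{range} into $1_h=\sum_{b\in B\cap hP}1_b$. Evaluating at $\xi$, we see that $h\in\xi$ exactly when $(n,m)\in hP$. That is,
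\begin{equation}\label{membership}
(t,w)\in\xi\iff n\in t+wR,\qquad\text{provided that } m\in wR.
\end{equation}
In particular, $\sigma(\xi)_k=n+(k)$ for every divisor $k$ of $m$, including $m$ itself. Hence $\sigma(\xi)\in\hat R$. Since $wR$ meets $\rx$ for every $w\in K^\times$, \eqref{membership} also recovers $\xi$ from $\sigma(\xi)$, so $\sigma$ is injective.

The preimage of $\{x \ | \ x_m=n+(m)\}$ is $\Omega_{(n,m)}$, so $\sigma$ is continuous. Its image is compact and contains the dense set of points $\sigma(\xi_r)=\iota(r)$. Thus $\sigma$ is a continuous bijection between compact Hausdorff spaces.
\end{proof}

Use $\sigma$ to carry the partial action on $\Omega$ to a partial action $\theta$ on $\hat R$, with clopen sets $\hat R_g=\sigma(\Omega_g)$. By \eqref{membership},
$$\hat R_{(t,w)}=\{x\in\hat R \ | \ x_m\subseteq t+wR\}\qquad\text{for any } m\in\rx\cap wR.$$
Also, $\iota(r)\in\hat R_{g^{-1}}$ exactly when $g\cdot r\in R$, and then Claim \ref{points} gives
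\begin{equation}\label{affine}
\theta_g(\iota(r))=\iota(g\cdot r).
\end{equation}
By density, $\theta_g$ is the unique continuous extension to $\hat R_{g^{-1}}$ of the affine map $g$. So $\theta$ is the partial action of \cite{boava-exel}.\footnote{There the space is written as an inverse limit $\hat R_K$ indexed by $K^\times$. It is the same space, because $\rx$ is cofinal in $K^\times$ for divisibility.}

\begin{proposition}\label{dynamics}
The partial action $\theta$ is always minimal. It is topologically free exactly when $R$ is not a field.
\end{proposition}

\begin{proof}
For $n\in R$, the map $\theta_{(n,1)}$ is translation by $\iota(n)$ on all of $\hat R$. So the orbit of $x$ contains the dense set $x+\iota(R)$.

If $R$ is a field, then $\hat R$ is a single point, fixed by all of $G$. Otherwise, choose a non-invertible $k\in\rx$. Then $r\notin(rk)$ for $r\neq0$, so $\iota$ is injective. Every non-empty open set contains $\iota(n)$ and $\iota(n+m)$ for some $(n,m)\in P$. If $\theta_g$ fixes both, then by \eqref{affine} the affine map $g$ fixes two distinct points of $K$, and so $g=e$.
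\end{proof}

Theorems \ref{main} and \ref{generalspectrum} and Proposition \ref{spectrum} combine into the following statement.

\begin{theorem}[Boava--Exel]\label{crossed}
There is a $*$-isomorphism $\ar\to C(\hat R)\rtimes_\theta(\kck)$ that sends $u^n$ to $1\delta_{(n,1)}$ and $s_m$ to $1_{(0,m)}\delta_{(0,m)}$. Here $1_{(0,m)}$ is the characteristic function of $\{x\in\hat R \ | \ x_m=(m)\}$.
\end{theorem}

\begin{corollary}[Cuntz--Li]
If $R$ is not a field, then $\ar$ is simple and the canonical map $\ar\to\arr$ is a $*$-isomorphism.
\end{corollary}

\begin{proof}
Simplicity follows from Theorem \ref{crossed}, Proposition \ref{dynamics} and Theorem \ref{generalsimple}. The canonical map is surjective and non-zero, so it is then injective as well.
\end{proof}

The hypothesis of the corollary is necessary: for a field we have $P=G$ and $\ar=C^*(G)$, which is not simple.

For $R=\mathbb{Z}$, denominators can always be chosen positive. The same proofs therefore apply with $P=\mathbb{Z}\rtimes\mathbb{N}^\times$ and $G=\mathbb{Q}\rtimes\mathbb{Q}_+^\times$. They describe Cuntz's algebra $\qn$ as $C(\hat{\mathbb{Z}})\rtimes(\mathbb{Q}\rtimes\mathbb{Q}_+^\times)$; compare \cite{boava-exel} and \cite{brownlowe-huef-laca-raeburn}.

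\begin{thebibliography}{99}

\bibitem{boava-exel} G. Boava and R. Exel, \emph{Partial crossed product description of the $C^*$-algebras associated with integral domains}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2439--2451. Statements are numbered as in arXiv:1010.0967.

\bibitem{bost-connes} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. (N.S.) \textbf{1} (1995), 411--457.

\bibitem{brownlowe-huef-laca-raeburn} N. Brownlowe, A. an Huef, M. Laca and I. Raeburn, \emph{Boundary quotients of the Toeplitz algebra of the affine semigroup over the natural numbers}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 35--62.

\bibitem{cuntz77} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{cuntz} J. Cuntz, \emph{$C^*$-algebras associated with the $ax+b$-semigroup over $\mathbb{N}$}, in: $K$-theory and Noncommutative Geometry, EMS Ser. Congr. Rep., Eur. Math. Soc., 2008, 201--215.

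\bibitem{cuntz-li} J. Cuntz and X. Li, \emph{The regular $C^*$-algebra of an integral domain}, in: Quanta of Maths, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010, 149--170; arXiv:0807.1407.

\bibitem{exel-amenability} R. Exel, \emph{Amenability for Fell bundles}, J. Reine Angew. Math. \textbf{492} (1997), 41--73.

\bibitem{exel-book} R. Exel, \emph{Partial Dynamical Systems, Fell Bundles and Applications}, Math. Surveys Monogr. \textbf{224}, Amer. Math. Soc., 2017; arXiv:1511.04565.

\bibitem{exel-laca-quigg} R. Exel, M. Laca and J. Quigg, \emph{Partial dynamical systems and $C^*$-algebras generated by partial isometries}, J. Operator Theory \textbf{47} (2002), 169--186.

\bibitem{kaliszewski-landstad-quigg} S. Kaliszewski, M. B. Landstad and J. Quigg, \emph{A crossed-product approach to the Cuntz--Li algebras}, Proc. Edinb. Math. Soc. (2) \textbf{55} (2012), 429--459; arXiv:1012.5285.

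\bibitem{kumjian-pask} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{nica} A. Nica, \emph{$C^*$-algebras generated by isometries and Wiener--Hopf operators}, J. Operator Theory \textbf{27} (1992), 17--52.

\bibitem{sundar} S. Sundar, \emph{Inverse semigroups and the Cuntz--Li algebras}, arXiv:1104.1085.

\bibitem{sundar2} S. Sundar, \emph{Cuntz--Li relations, inverse semigroups and groupoids}, arXiv:1201.4620.

\end{thebibliography}

\end{document}
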